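\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\range}{\mathrm{Range}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\bf A Short Construction of the Uniform Measure\\ on Spaces of Connections}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $\A$ be the space of smooth connections on a principal bundle
$P \to M$ whose structure group is a compact connected Lie group. Baez
and Sawin showed how to integrate functions of the holonomies along
piecewise smoothly immersed curves: there is a unique generalized
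measure on $\A$ that gives Haar measure on every `web', and it is
faithful and invariant under all automorphisms of $P$. We give a short,
self-contained proof of this theorem in full generality. Webs are
produced by cutting curves along the level sets of one generic height
function. The cutting makes every endpoint the base of a tassel, and
the consistency of the Haar measures then follows from Fubini's
theorem, with no case analysis.
\end{abstract}

\section{Introduction}

Much of gauge theory is phrased in terms of integrals over the space
$\A$ of smooth connections on a principal $G$-bundle $P \to M$. Since
$\A$ carries nothing like Lebesgue measure, one must first decide which
functions are to be integrated. Ashtekar and Isham \cite{AI} proposed
starting from holonomies. Suppose $G$ is a compact connected Lie group,
and let $C = (c_1,\dots,c_n)$ be a family of piecewise smoothly
immersed curves in $M$. Once $P$ is trivialized over their endpoints,
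the holonomies along these curves give a map
$\hol_C \colon \A \to G^n$. A `cylinder function' is a function
$f \circ \hol_C$ with $f \colon G^n \to \C$ continuous. The closure of
the cylinder functions in the $\sup$ norm is a C*-algebra $\Fun(\A)$,
and a `generalized measure' is a bounded linear functional $\mu$ on
this algebra. For each $C$ it determines a measure $\mu_C$ on $G^n$ by
\[ \int_{G^n} f \, d\mu_C = \mu(f \circ \hol_C). \]

If only analytic curves are allowed, every family can be cut into the
edges of a graph. Ashtekar and Lewandowski \cite{AL} and Baez \cite{B}
used this to define a `uniform' generalized measure, under which the
holonomies along the edges of a graph are independent and Haar
distributed. Smooth curves are harder to handle, because they can merge
and separate infinitely often. For example \cite{BS2}, four curves may
run through an infinite chain of shrinking bubbles, paired alternately
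as $\{1,2\},\{3,4\}$ and as $\{1,3\},\{2,4\}$. No finite subdivision
turns them into a graph, and for $G = \mathrm{U}(1)$ their holonomies
always satisfy $g_1g_4 = g_2g_3$.

Baez and Sawin \cite{BS} overcame this by replacing graphs with `webs'.
A web is made of `tassels', which are families of curves issuing from a
common base in such a way that each pattern of overlap recurs
arbitrarily close to the base. The holonomies along a web $W$ fill out
a closed subgroup $G_W \subseteq G^n$. Their main theorem
\cite[Theorem 2 and Corollary 1]{BS} says that exactly one generalized
measure $\nu$ has $\nu_W$ equal to Haar measure on $G_W$ for all $W$,
and that $\nu$ is a faithful probability measure invariant under
$\Aut(P)$. The proof has two long steps. To decompose a family into a
web, they cover it by neighborhoods in $M$, which are then shrunk,
merged and cut away from one another. To compare Haar measures on
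different webs, they check independence of the trivialization, treat
four ways in which a tassel can sit in a finer web, and then show that
different tassels remain independent.

Later work has simplified or generalized parts of this picture.
Lewandowski and Thiemann \cite{LT} showed that $G_W = G^n$ when $G$ is
semisimple and the curves are distinct. For such groups consistency can
then be proved as in the analytic case, although the decomposition into
webs is still taken from \cite{BS}. Tlas \cite{T} relates the measure
to a product measure, again for semisimple $G$. Fleischhack \cite{F1}
replaced webs by `hyphs' and obtained, for all compact $G$ and very
general paths, a measure on the space of all homomorphisms from the
path groupoid to $G$. For smooth curves and $G$ not semisimple,
however, $\A$ is not dense in that space \cite{F2}. The hyph measure
ignores relations such as $g_1g_4 = g_2g_3$, so it does not give the
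theorem above.

Our aim is to replace both long steps by short ones, for every compact
connected $G$. In Section 2 we choose a function $h \colon M \to \R$
that is piecewise strictly monotone along all the curves at once. The
part of the family lying in a thin slab $u \le h \le v$ is a disjoint
union of tassels, and we obtain a web by stacking finitely many slabs.
The only covering argument thus takes place on an interval of $\R$. To
our knowledge this construction is new. Section 3 determines the
holonomies along a web. Here we follow the line of
\cite[Proposition 2]{BS}, but we change connections only near the
bases; that this suffices was shown by Fleischhack \cite{F3}.

In Section 4 we prove the theorem. Our construction lets us refine any
two webs by a third that retains all of their bases, and these are the
only refinements we need to consider. For them the Haar measures agree
because the initial segment of each curve contributes a factor that
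appears nowhere else in the product. This adapts the consistency
argument of \cite{AL} to the groups $G_W$. Initial segments are used in
a similar way in \cite[Lemma IV.2]{LT}, and refinements retaining the
bases are invoked without proof in \cite{BS2}, in both cases to study
spin network states after the measure has been constructed. For
completeness, Section 5 recovers the spin networks of \cite{BS}. The
proofs rely only on textbook facts about manifolds and compact Lie
groups.

\section{Webs}

Throughout, $M$ is a smooth paracompact manifold, $G$ a compact
connected Lie group, and $P \to M$ a smooth principal $G$-bundle. We
first recall the vocabulary of \cite{BS}.

A {\em curve} is a continuous map from a compact interval to $M$ made
of finitely many smooth immersed pieces. We identify curves that differ
by an increasing reparametrization. The product $c_2c_1$ is $c_1$
followed by $c_2$, and the inverse $c^{-1}$ is $c$ run backwards. A
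{\em family} $C$ is a finite list of curves, and $\range(C)$ is the
union of their images. We say $C$ {\em depends} on a family $D$ if each
of its curves is a product of curves in $D$ and their inverses. A point
$q \in \range(C)$ is {\em regular} if no curve of $C$ has an endpoint
or fails to be smooth at $q$, and some neighborhood of $q$ meets
$\range(C)$ in an embedded interval.

The curves $c_1,\dots,c_n$ are {\em consistently parametrized} if
$c_i(s) = c_j(t)$ forces $s = t$. In particular, each is then
injective. In this case the {\em type} of a regular point $q$ is the
set of those $i$ for which $c_i$ passes through $q$. Each such curve,
being continuous and injective, covers a neighborhood of $q$ in the
embedded interval. So near a regular point, the curves through that
point coincide as parametrized curves, and the other curves are absent.
We call $t \in \R$ a {\em regular level} if $c_i(t)$ is a regular point
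whenever it is defined.

A family $T$ is a {\em tassel} with {\em base} $p$ if:
\begin{itemize}
\item[(a)] some contractible open subset of $M$ contains $\range(T)$;
\item[(b)] $T$ has a consistent parametrization
$c_i \colon [0,\ell_i] \to M$ with $c_i(0) = p$ for all $i$;
\item[(c)] if two of its curves have a common point other than $p$,
they have such points arbitrarily close to $p$;
\item[(d)] every type of $T$ is the type of regular points arbitrarily
close to $p$.
\end{itemize}
A {\em web} is a finite collection of tassels, none containing the base
of another, such that curves from two different tassels meet only at
their endpoints, and near each such meeting point the union of the two
tassels is an embedded interval. We also regard a web as the family of
all its curves.

\begin{proposition}\label{prop:web}
Any family $C$ can be cut into finitely many subcurves which, after
some are inverted, form a web $X$ having every endpoint of $C$ as a
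base. In particular, $C$ depends on $X$.
\end{proposition}

The following lemma supplies places to cut.

\begin{lemma}\label{lem:levels}
The regular levels of a consistently parametrized family are dense in
$\R$. This holds even if the parametrization is only continuous.
\end{lemma}

\begin{proof}
Let $E_{ij}$ be the set of $t$ at which $c_i$ and $c_j$ are defined and
equal, so that $E_{ii}$ is the domain of $c_i$. These sets are closed,
so their boundaries are nowhere dense. Let $t$ avoid these boundaries
and the finitely many levels of nonsmooth points. Then the curves
through $q = c_i(t)$ are all defined and equal on an open interval $J$
around $t$. The rest of the range lies in a compact set missing $q$, so
near $q$ the range is the arc $c_i(J)$. Thus $q$ is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:web}]
Embed in some $\R^d$ the finitely many components of $M$ that $C$
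meets, and cut the curves into smooth embedded arcs. By Sard's theorem,
almost every linear function on $\R^d$ restricts to a Morse function on
a given submanifold \cite[\S 1.7]{GP}. So there is a linear function
$h$, the {\em height}, with only finitely many critical points on each
arc. Cut the arcs at these points, and orient the pieces so that $h$
increases. We obtain arcs $c_1,\dots,c_n$, which we parametrize
continuously by height: $h(c_i(t)) = t$. This parametrization is
consistent, so Lemma \ref{lem:levels} applies to it.

\smallskip
{\em One slab.} Fix $t \in \R$, and let $U_t$ be an open interval
centered at $t$ containing no height of an endpoint of any $c_i$,
except perhaps $t$ itself. Let $u < t < v$ lie in $U_t$. For each of
the finitely many points $p \in \range(C)$ of height $t$, let
$T_p(u,v)$ consist of all the arcs
\[ c_i|_{[t,v]} \quad\text{and}\quad (c_i|_{[u,t]})^{-1} \]
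that are defined and start at $p$. We claim that if $U_t$ is small
enough, then for all such $u,v$ the families $T_p(u,v)$ are tassels
with disjoint ranges.

As $u,v \to t$ the range of $T_p(u,v)$ shrinks to $p$, so disjointness
and (a) eventually hold. For (b), write a smooth immersed arc leaving
$p$ as $\gamma(s) = p + s\,w(s)$, with $w$ smooth and $w(0) \ne 0$.
Then $|\gamma(s) - p| = s\,|w(s)|$ is smooth with positive derivative
for small $s \ge 0$. So short arcs leaving $p$ can be reparametrized by
distance from $p$, and this is consistent.

Fix $u',v'$ for which all this holds, and consider the following
finitely many subsets of the range of $T_p(u',v')$: for each pair of
arcs, their common points other than $p$; and for each type, the
regular points of that type. When $u,v$ are close enough to $t$, the
range of $T_p(u,v)$ misses each of these sets that does not have $p$ in
its closure. This gives (c). It also gives (d), since the regular
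points of $T_p(u,v)$ are exactly those of $T_p(u',v')$ with height in
$(u,v)$, and they have the same types. This proves the claim, and we
shrink $U_t$ accordingly.

\smallskip
{\em Stacking the slabs.} Cover a compact interval
$K \supseteq h(\range(C))$ by the intervals $U_t$, $t \in K$, and take
a minimal finite subcover, with centers $t_1 < \dots < t_m$. None of
these intervals contains another, so their left and right ends increase
with their centers, and hence consecutive intervals overlap. By Lemma
\ref{lem:levels} we can therefore choose regular levels
$u_0,\dots,u_m$ with
\[ u_0 < t_1 < u_1 < \dots < t_m < u_m, \qquad
   u_{l-1}, u_l \in U_{t_l}. \]
The height of any endpoint of a $c_i$ lies in some $U_{t_l}$, so it
equals $t_l$. Thus cutting the $c_i$ at all the heights $t_l$ and $u_l$
yields, up to inversion, exactly the arcs of the tassels
$T_p(u_{l-1},u_l)$ with $h(p) = t_l$, and every endpoint is a base.
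(Repeated arcs may be listed once without affecting (a)--(d).)

Tassels in the same slab are disjoint. Tassels in different slabs can
meet only at a point $q$ of height $u_l$, which is a right endpoint of
each of their arcs containing it and is not a base. Since $u_l$ is a
regular level, $\range(C)$ is an embedded interval near $q$, with its
lower half in one of the two tassels and its upper half in the other.
So the tassels form a web.
\end{proof}

\section{Holonomies}

For $g \in G$ and $I \subseteq \{1,\dots,n\}$, let $g_I \in G^n$ have
entry $g$ in the places belonging to $I$ and $1$ elsewhere. For a
subgroup $H \subseteq G$ let $H_I = \{g_I : g \in H\}$. If $T$ is a
tassel with $n$ curves, let $G_T \subseteq G^n$ be the smallest closed
subgroup containing $G_I$ for every type $I$ of $T$. (In \cite{BS} the
groups $G_I$ themselves are called types.) For a web $W$ with tassels
$W^1,\dots,W^k$, put
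\[ G_W = G_{W^1} \times \dots \times G_{W^k}. \]

\begin{proposition}\label{prop:hol}
Let $T$ be a tassel with base $p$ and let $W$ be a web. For any
trivializations of $P$ over their endpoints:
\begin{itemize}
\item[\rm(i)] $\hol_T(A) \in G_T$ for all $A \in \A$.
\item[\rm(ii)] Given $A \in \A$ and a neighborhood $U$ of $p$, we can
give $\hol_T(A)$ any value in $G_T$ by changing $A$ only within $U$.
\item[\rm(iii)] $\hol_W(\A) = G_W$.
\end{itemize}
\end{proposition}

We first check that no closure is needed in defining $G_T$. Commutators
are used for the same purpose of separating curves in \cite{LT,F3}.

\begin{lemma}\label{lem:closed}
For any collection $\mathcal I$ of subsets of $\{1,\dots,n\}$, the
subgroup $\Gamma \subseteq G^n$ generated by the $G_I$ with
$I \in \mathcal I$ is closed.
\end{lemma}

\begin{proof}
The center $Z$ and the commutator subgroup $S$ of $G$ are compact, and
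$G = ZS$ \cite[Chapter 6]{HM}. Hence $S = [S,S]$. The identities
\[ [g_I, g'_J] = [g,g']_{I \cap J}, \qquad
   g_{I \setminus J} = g_I \, (g_{I \cap J})^{-1} \]
show that the collection of all $I$ with $S_I \subseteq \Gamma$ is
closed under intersections and differences. So its minimal nonempty
members $B_1,\dots,B_r$ are disjoint, and every member is a union of
some of them. Thus $\Gamma$ is generated by the compact groups
$S_{B_1},\dots,S_{B_r}$ and $Z_I$, $I \in \mathcal I$. These commute
with one another, so $\Gamma$ is their product and is compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hol}]
Trivialize $P$ over a contractible open set $O \supseteq \range(T)$.
Since $\exp \colon \Lie(G) \to G$ is onto, a gauge transformation can
take prescribed values at finitely many points, so we may assume this
trivialization extends the given one at the endpoints. Over $O$ we
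regard connections as $\Lie(G)$-valued 1-forms. Parametrize $T$ as in
(b).

(i) We have $\hol_T(A) = x(\max_i \ell_i)$, where $x(t) \in G^n$ solves
\[ x'(t) = -\alpha(t)\,x(t), \qquad x(0) = 1, \]
with $\alpha_i(t) = A(c_i'(t))$ for $t < \ell_i$ and $\alpha_i(t) = 0$
afterwards. At a regular level $t$, curves through the same point have
the same velocity, so $\alpha(t)$ is a sum of elements of $\Lie(G_I)$
for various types $I$. By Lemma \ref{lem:levels} and piecewise
continuity, $\alpha(t) \in \Lie(G_T)$ for all but finitely many $t$.
Hence $x$ stays in $G_T$.

(ii) Using a cutoff function, first make $A$ vanish on an open
neighborhood $V \subseteq U \cap O$ of $p$, leaving it unchanged
outside $U$. Choose $0 < \epsilon < \min_i \ell_i$ with
$c_i([0,\epsilon]) \subseteq V$ for all $i$. Given $g \in G_T$, part
(i) and Lemma \ref{lem:closed} let us write
\[ \hol_T(A)^{-1} g = (e^{-\xi_1})_{I_1} \cdots (e^{-\xi_r})_{I_r} \]
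with types $I_l$ and $\xi_l \in \Lie(G)$. By (d) there are regular
points $q_l$ of type $I_l$ whose parameter values satisfy
$\epsilon > t_1 > \dots > t_r > 0$. Choose neighborhoods
$V_l \subseteq V$ of the $q_l$, each meeting $\range(T)$ in a single
arc of type $I_l$, so that these arcs have disjoint parameter intervals
in $(0,\epsilon)$. Let $\beta_l$ be a real 1-form compactly supported
in $V_l$ with integral $1$ along that arc. Adding
$\sum_l \xi_l \beta_l$ to $A$ multiplies $\hol_T(A)$ on the right by
the displayed product, giving $g$.

(iii) By (i), $\hol_W(\A) \subseteq G_W$. For the reverse inclusion,
apply (ii) to each tassel in turn, with $U$ a neighborhood of its base
that misses the other tassels.
\end{proof}

\section{The Uniform Measure}

We can now prove the theorem of Baez and Sawin. Haar measure is always
normalized, so Haar measure on $G_W$ is the product of the Haar
measures on the groups $G_{W^j}$. Note also that a single tassel is a
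web.

\begin{theorem}\label{thm:main}
There is a unique generalized measure $\nu$ on $\A$ such that $\nu_W$
is Haar measure on $G_W$, for every web $W$ and every trivialization of
$P$ over its endpoints.
\end{theorem}

If a family $C$ depends on a web $X$, then multiplying holonomies and
changing trivializations gives a continuous map $\phi$ on $G_X$ with
$\hol_C = \phi \circ \hol_X$. By Proposition \ref{prop:hol}(iii) its
image is $\hol_C(\A)$. In particular this set is always compact, so the
same cylinder functions arise if $f$ is only required to be defined and
continuous on $\hol_C(\A)$. The following lemma is the one consistency
check we need.

\begin{lemma}\label{lem:haar}
Let $W$ and $X$ be webs, each with its own trivialization over its
endpoints. Suppose $W$ depends on $X$ and every base of $W$ is a base
of $X$. Then $\phi \colon G_X \to G_W$ sends Haar measure to Haar
measure.
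\end{lemma}

\begin{proof}
Let $W^1,\dots,W^k$ have bases $p_1,\dots,p_k$, let $X^j$ be the tassel
of $X$ with base $p_j$, and let $Y$ consist of the remaining tassels of
$X$. Write points of $G_X$ as $(x_1,\dots,x_k,y)$, with
$x_j \in G_{X^j}$ and $y \in G_Y$.

Express a curve $c$ of $W^j$ as a product of curves of $X$ and their
inverses. The factor traversed first starts at $p_j$, so it is a curve
of $X^j$, not inverted. After its starting point $c$ avoids all of
$p_1,\dots,p_k$, so its other factors come from $Y$. Hence the $j$th
component of $\phi$ has the form
\begin{equation}\label{eq:phi}
\phi_j(x_1,\dots,x_k,y) = a_j(y)\, \pi_j(x_j)\, b_j .
\end{equation}
Here $\pi_j$ is the homomorphism that lists the coordinates of $x_j$
belonging to the first factors, and the changes of trivialization have
been absorbed into $a_j(y)$ and the constant $b_j$.

Fix $y$, and choose a connection with $\hol_Y(A) = y$. Since $p_j$ is
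not on $Y$, Proposition \ref{prop:hol}(ii) lets us give
$\hol_{W^j}(A)$ any value in $G_{W^j}$ without changing $y$. So for
fixed $y$, (\ref{eq:phi}) maps $G_{X^j}$ onto $G_{W^j}$. This map is
the homomorphism $x_j \mapsto b_j^{-1}\pi_j(x_j)b_j$ followed by left
translation by $a_j(y)b_j$, which is the image of $1$ and so lies in
$G_{W^j}$. Continuous onto homomorphisms of compact groups and
translations both preserve Haar measure. Thus for each fixed $y$, the
map $\phi$ sends Haar measure on $\prod_j G_{X^j}$ to Haar measure on
$\prod_j G_{W^j}$. Integrating over $y$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:web}, any cylinder function can be written as
$F = f \circ \hol_W$ with $W$ a web and $f$ continuous on $G_W$. We are
forced to set
\[ \nu(F) = \int_{G_W} f(x)\,dx, \]
and this proves uniqueness. Suppose also $F = f' \circ \hol_{W'}$,
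where $W'$ is another web, or the same web with another trivialization.
Apply Proposition \ref{prop:web} to the curves of $W$ and $W'$
together. Bases are endpoints, so Lemma \ref{lem:haar} applies to the
resulting web $X$ and both maps $\phi \colon G_X \to G_W$ and
$\phi' \colon G_X \to G_{W'}$. Since $\hol_X$ maps onto $G_X$, we have
$f \circ \phi = f' \circ \phi'$, and therefore
\[ \int_{G_W} f = \int_{G_X} f \circ \phi
   = \int_{G_X} f' \circ \phi' = \int_{G_{W'}} f'. \]
So $\nu$ is well defined. It is linear because any two cylinder
functions can be written using one web. Finally
$|\nu(F)| \le \|F\|_\infty$, because $\hol_W$ maps onto $G_W$, so $\nu$
extends to $\Fun(\A)$.
\end{proof}

A generalized measure $\mu$ is a {\em faithful probability measure} if
$\mu(1) = 1$ and $\mu(F) > 0$ for every nonzero $F \ge 0$ in
$\Fun(\A)$. By a {\em graph} we mean a family of injective curves that
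meet only at their endpoints. The last assertion below is the property
that defines the uniform measure in the analytic setting.

\begin{corollary}\label{cor:nu}
The generalized measure $\nu$ is a faithful probability measure, and is
invariant under all automorphisms of $P$, including those that move
points of $M$. If $C$ is a graph with $n$ edges, $\nu_C$ is Haar
measure on $G^n$.
\end{corollary}

\begin{proof}
Clearly $\nu(1) = 1$. Since $\hol_W(\A) = G_W$ and Haar measure has
full support, $\nu$ is strictly positive on nonzero nonnegative
cylinder functions. By continuity it is a positive functional on
$\Fun(\A)$. Given a nonzero $F \ge 0$ in $\Fun(\A)$, choose a real
cylinder function $F_0$ within $\epsilon = \|F\|_\infty/3$ of $F$. Then
$F_1 = \max(F_0 - \epsilon, 0)$ is a nonzero cylinder function with
$0 \le F_1 \le F$, so $\nu(F) \ge \nu(F_1) > 0$.

An automorphism $\theta$ of $P$ carries a web $W$ with its
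trivialization to a web $\theta W$ with a trivialization. The types are
unchanged, so $G_{\theta W} = G_W$, and
$\hol_{\theta W}(\theta A) = \hol_W(A)$. Invariance now follows from
the formula defining $\nu$.

Finally, cut a graph $C$ into $N$ pieces forming a web $X$. Each piece
has regular points lying on no other piece, so $G_X = G^N$. The
holonomies along the edges of $C$ are products of these $N$ independent
Haar variables and their inverses, each variable being used exactly
once. They are therefore independent and Haar distributed.
\end{proof}

\section{Spin Networks}

We close by deriving the spanning set of \cite[Section 5]{BS}, by the
same appeal to the Peter--Weyl theorem. Let $L^2(\A)$ be the completion
of $\Fun(\A)$ in the norm $\nu(|F|^2)^{1/2}$. By Corollary \ref{cor:nu}
the group $\G$ of gauge transformations acts unitarily on it, and we
write $L^2(\A/\G)$ for the subspace of invariant vectors. For each web
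$W$, composition with $\hol_W$ identifies $L^2(G_W)$ with a closed
subspace of $L^2(\A)$ preserved by $\G$.

A gauge transformation changes $x = \hol_W(A)$ to $axb^{-1}$, where $a$
lists its values at the right endpoints of the curves and $b$ lists its
values at their bases. No base is a right endpoint, so $a$ and $b$
range independently over two groups $H_{\rm end}$ and $H_{\rm base}$.
Taking $x = 1$ shows that both lie in $G_W$. A {\em spin network} on
$W$ is a function
\[ A \mapsto \sqrt{\dim \rho}\;
   \langle w, \rho(\hol_W(A))\, v \rangle, \]
where $\rho$ is an irreducible unitary representation of $G_W$, the
vector $v$ is fixed by $H_{\rm base}$, and $w$ is fixed by
$H_{\rm end}$.

\begin{theorem}
As $\rho$ runs over the irreducible representations of $G_W$ up to
equivalence, and $v,w$ run over orthonormal bases of the two fixed
subspaces, the spin networks form an orthonormal basis for the
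$\G$-invariant vectors in $L^2(G_W)$. The spin networks on all webs
together span a dense subspace of $L^2(\A/\G)$.
\end{theorem}

\begin{proof}
By the Peter--Weyl theorem, the normalized matrix coefficients give a
unitary isomorphism
$L^2(G_W) \cong \bigoplus_\rho \overline{V_\rho} \otimes V_\rho$, with
left and right translations acting on the separate tensor factors.
Taking invariants under $H_{\rm end} \times H_{\rm base}$ gives the
first assertion. Now let $\psi \in L^2(\A/\G)$. Cylinder functions are
dense in $L^2(\A)$ and each lies in some $L^2(G_W)$, so for suitable
$W$ the orthogonal projection of $\psi$ onto $L^2(G_W)$ is as close to
$\psi$ as we like. This projection commutes with $\G$, so it sends
$\psi$ to an invariant vector, which lies in the closed span of the
spin networks on $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} A.\ Ashtekar and C.\ J.\ Isham, Representations of the
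holonomy algebras of gravity and non-abelian gauge theories,
{\sl Class.\ Quantum Grav.} {\bf 9} (1992), 1433--1467.

\bibitem{AL} A.\ Ashtekar and J.\ Lewandowski, Representation theory of
analytic holonomy C*-algebras, in {\sl Knots and Quantum Gravity},
ed.\ J.\ Baez, Oxford U.\ Press, 1994; gr-qc/9311010.

\bibitem{B} J.\ C.\ Baez, Generalized measures in gauge theory,
{\sl Lett.\ Math.\ Phys.} {\bf 31} (1994), 213--223; hep-th/9310201.

\bibitem{BS} J.\ C.\ Baez and S.\ Sawin, Functional integration on
spaces of connections, {\sl J.\ Funct.\ Anal.} {\bf 150} (1997), 1--26;
q-alg/9507023. Statement numbers refer to the arXiv version.

\bibitem{BS2} J.\ C.\ Baez and S.\ Sawin, Diffeomorphism-invariant spin
network states, {\sl J.\ Funct.\ Anal.} {\bf 158} (1998), 253--266;
q-alg/9708005.

\bibitem{F1} C.\ Fleischhack, Hyphs and the Ashtekar--Lewandowski
measure, {\sl J.\ Geom.\ Phys.} {\bf 45} (2003), 231--251;
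math-ph/0001007.

\bibitem{F2} C.\ Fleischhack, Regular connections among generalized
connections, math-ph/0211060.

\bibitem{F3} C.\ Fleischhack, Parallel transports in webs,
math-ph/0304001.

\bibitem{GP} V.\ Guillemin and A.\ Pollack, {\sl Differential
Topology}, Prentice-Hall, 1974.

\bibitem{HM} K.\ H.\ Hofmann and S.\ A.\ Morris, {\sl The Structure of
Compact Groups}, de Gruyter, 1998.

\bibitem{LT} J.\ Lewandowski and T.\ Thiemann, Diffeomorphism-invariant
quantum field theories of connections in terms of webs,
{\sl Class.\ Quantum Grav.} {\bf 16} (1999), 2299--2322; gr-qc/9901015.

\bibitem{T} T.\ Tlas, On the Ashtekar--Lewandowski measure as a
restriction of the product one, {\sl J.\ Math.\ Phys.} {\bf 55} (2014),
122302; arXiv:1312.3603.

\end{thebibliography}

\end{document}
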